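\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\title{A short proof of the convergence rate for nonparametric regression with sparse ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

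\begin{abstract}
Consider regression with Gaussian noise and a regression function that is a composition of H\"older functions. Schmidt-Hieber proved that the risk of any estimator based on sparse ReLU networks with parameters in $[-1,1]$ is comparable to its optimization error, up to a remainder of nearly minimax order. We give a short and self-contained proof. The approximating network interpolates the Taylor coefficients piecewise linearly and inserts them into one fixed polynomial. It needs only a bounded number of approximate multiplications and no correction near cell boundaries. The upper and the lower risk bound come from one exponential moment computation. The proof also shows that a fixed depth is enough, and that the factor $\log^3 n$ in the rate can then be lowered to $\log n$.
\end{abstract}

\section{Introduction}

Suppose that we observe $n\geq 2$ independent pairs $(\bX_i,Y_i)$ with
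\begin{equation}\label{eq.model}
Y_i=f_0(\bX_i)+\eps_i,\qquad i=1,\ldots,n.
\end{equation}
The $\bX_i$ have a common but arbitrary distribution on $[0,1]^d$, and $\eps_i\sim N(0,1)$ is independent of $\bX_i$. Theorem~1 of Schmidt-Hieber \cite{SH} describes how well sparse ReLU networks estimate $f_0$ when $f_0$ is a composition of smooth functions of few variables. The purpose of this article is to prove that theorem from first principles, in all the generality of the original.

Most of the work in the known proofs of such results goes into approximating a $\beta$-smooth function $g$ of $t$ variables to accuracy $N^{-\beta/t}$ with roughly $N$ parameters. One expands $g$ around $N$ grid points, and the difficulty is to join the Taylor polynomials inside a network. In \cite{SH} each polynomial is approximately multiplied by an approximate bump function. Many later constructions instead look up the coefficients of the cell containing the input. That lookup is discontinuous, so the network has to be repaired near the cell boundaries.

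Both complications can be avoided. Write the Taylor polynomial at $\by$ as $\sum_\alpha c_\alpha(\by)\bx^\alpha$ and take for $\by$ a \emph{random} grid point $\by(\bx)$ next to $\bx$. Averaging Taylor's formula gives, at every $\bx$,
\begin{equation}\label{eq.idea}
g(\bx)=\sum_{|\alpha|<\beta}E\big[c_\alpha(\by(\bx))\big]\,\bx^\alpha+O(N^{-\beta/t}).
\end{equation}
If all coordinates are rounded with the same random threshold, the expectations are piecewise linear in $\bx$, and a network with $O(N)$ parameters computes them exactly. What is left is to evaluate one fixed polynomial. We can afford another $O(N)$ parameters for this, and these give any accuracy $N^{-k}$ at bounded depth. The whole network thus consists of boundedly many blocks, so only orders of magnitude need to be tracked. The parameters are brought into $[-1,1]$ once, at the end.

Section~\ref{sec.networks} defines the networks and Section~\ref{sec.main} states the results. Section~\ref{sec.related} compares the argument with earlier ones and names the sources of its ingredients. Section~\ref{sec.proofs} contains all proofs. They use no result from the literature beyond elementary calculus and probability.

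\medskip
\noindent\textit{Notation:} We write $|\bx|_\infty$ for the maximum norm of a vector and $\|f\|_\infty$ for the supremum norm of a function on its domain. Multi-indices are denoted by $\alpha$. The relations $a\lesssim b$ and $a=O(b)$ both mean that $|a|\leq Cb$ for a constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{Mathematical definition of the network classes}\label{sec.networks}

\noindent\textbf{Networks:} Let $\sigma(x)=x_+=\max(x,0)$ act on vectors coordinatewise, and put $\sigma_{\bv}(\by)=\sigma(\by-\bv)$. A network with $L\geq1$ hidden layers and widths $\bp=(p_0,\ldots,p_{L+1})$, where $p_0=d$ and $p_{L+1}=1$, computes
\begin{equation}\label{eq.network}
f(\bx)=W_L\sigma_{\bv_L}W_{L-1}\cdots W_1\sigma_{\bv_1}W_0\bx,\qquad \bx\in[0,1]^d.
\end{equation}
Its parameters are the entries of $W_i\in\R^{p_{i+1}\times p_i}$ and $\bv_i\in\R^{p_i}$. For an integer $s\geq 1$, the class $\mF=\mF(L,\bp,s,F)$ consists of the functions \eqref{eq.network} with $\|f\|_\infty\leq F$, all parameters in $[-1,1]$, and at most $s$ non-zero parameters.

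\medskip
\noindent\textbf{Risk and optimization error:} For an estimator $\widehat f_n$ with values in $\mF$, set
\begin{align*}
R(\widehat f_n,f_0)&=E\big[(\widehat f_n(\bX)-f_0(\bX))^2\big],\\
\Delta_n&=E\Big[\frac1n\sum_{i=1}^n(Y_i-\widehat f_n(\bX_i))^2-\inf_{f\in\mF}\frac1n\sum_{i=1}^n(Y_i-f(\bX_i))^2\Big],
\end{align*}
where $\bX$ is a copy of $\bX_1$ independent of everything else. A least squares estimator has $\Delta_n=0$.

\section{Main results}\label{sec.main}

Let $\beta>0$ and $r=\lceil\beta\rceil-1$. For a cube $S\subset\R^t$, the H\"older ball $\mC_t^\beta(S,K)$ consists of the $r$ times continuously differentiable functions $g:S\to\R$ with
\[
\sum_{|\alpha|\leq r}\|\partial^\alpha g\|_\infty+\sum_{|\alpha|=r}\,\sup_{\bx\neq\by}\frac{|\partial^\alpha g(\bx)-\partial^\alpha g(\by)|}{|\bx-\by|_\infty^{\beta-r}}\leq K.
\]
By the mean value theorem and Taylor's formula, such a function satisfies
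\begin{align}
|g(\bx)-g(\by)|&\leq K|\bx-\by|_\infty^{\beta\wedge1},\label{eq.modulus}\\
\Big|g(\bx)-\sum_{|\alpha|<\beta}\partial^\alpha g(\by)\frac{(\bx-\by)^\alpha}{\alpha!}\Big|&\leq K|\bx-\by|_\infty^{\beta}.\label{eq.taylor}
\end{align}

As in \cite{SH}, the class $\mG(q,\bd,\bt,\bbeta,K)$ consists of all compositions
\[
f_0=g_q\circ\cdots\circ g_0,\qquad g_i=(g_{ij})_j:[a_i,b_i]^{d_i}\to[a_{i+1},b_{i+1}]^{d_{i+1}},
\]
with $[a_0,b_0]^{d_0}=[0,1]^d$, $d_{q+1}=1$ and $|a_i|,|b_i|\leq K$, in which each $g_{ij}$ depends on only $t_i$ coordinates and, as a function of those, lies in $\mC_{t_i}^{\beta_i}([a_i,b_i]^{t_i},K)$. Put
\[
\beta_i^*=\beta_i\prod_{\ell=i+1}^q(\beta_\ell\wedge1),\qquad
\phi_n=\max_{0\leq i\leq q}n^{-2\beta_i^*/(2\beta_i^*+t_i)}.
\]
Apart from its last sentence, the following statement is Theorem~1 of \cite{SH}.

\begin{thm}\label{thm.main}
In model \eqref{eq.model}, let $f_0\in\mG(q,\bd,\bt,\bbeta,K)$ and let $\widehat f_n$ be any estimator with values in $\mF(L,\bp,s,F)$, where
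\begin{itemize}
\item[(i)] $F\geq\max(K,1)$,
\item[(ii)] $\sum_{i=0}^q\log_2(4t_i\vee4\beta_i)\log_2n\leq L\lesssim n\phi_n$,
\item[(iii)] $n\phi_n\lesssim\min_{1\leq i\leq L}p_i$,
\item[(iv)] $s\asymp n\phi_n\log n$.
\end{itemize}
Then, with constants $C,C'$ determined by $q,\bd,\bt,\bbeta,F$ and the constants implicit in (ii)--(iv),
\begin{align}
R(\widehat f_n,f_0)&\leq C'\phi_nL\log^2n&&\text{if }\Delta_n\leq C\phi_nL\log^2n,\label{eq.main1}\\
\Delta_n/C'\leq R(\widehat f_n,f_0)&\leq C'\Delta_n&&\text{if }\Delta_n\geq C\phi_nL\log^2n.\label{eq.main2}
\end{align}
Moreover, the lower bound in (ii) can be replaced by $L\geq L_0$, for a constant $L_0=L_0(q,\bd,\bt,\bbeta,F)$.
\end{thm}

Under (ii), the best rate in \eqref{eq.main1} is $\phi_n\log^3n$. With fixed depth and slightly fewer parameters, the same proof gives more.

\begin{cor}\label{cor.fixed}
Keep (i) and (iii), let $L\geq L_0$ be fixed and let $s\asymp n\phi_n$. Then
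\[
R(\widehat f_n,f_0)\leq 2\Delta_n+O(\phi_n\log n).
\]
\end{cor}

The statistical part of the proof is an oracle inequality. It is a version of Theorem~2 of \cite{SH} with the leading constants $1/2$ and $2$, which are all that Theorem~\ref{thm.main} needs.

\begin{thm}\label{thm.oracle}
In model \eqref{eq.model}, let $\|f_0\|_\infty\leq F$ with $F\geq1$. Every estimator with values in $\mF=\mF(L,\bp,s,F)$ satisfies
\[
\tfrac12\Delta_n-\tau_n\leq R(\widehat f_n,f_0)\leq2\Big(\Delta_n+\inf_{f\in\mF}\|f-f_0\|_\infty^2+\tau_n\Big),
\]
where $\tau_n=C_dF^2sL\log(ns)/n$ and $C_d$ depends only on $d$.
\end{thm}

\section{A brief summary of related proofs}\label{sec.related}

\noindent\textbf{The original argument:} Following Yarotsky \cite{Y17}, the proof in \cite{SH} builds networks for squares, products, multiple products, monomials and tensor products of hat functions. It uses on the order of $N$ approximate multiplications, and these must vanish exactly when a factor is zero. Each has only $O(\log n)$ parameters, which is why the depth is logarithmic.

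Their accuracy is also delicate. In the proof of Theorem~1 of \cite{SH} they leave an error of order $N/n\asymp\phi_n$ in $g_i$. This contributes $\phi_n^{2\beta_i^*/\beta_i}$ to the bound on the squared error, which is too large if $\beta_i^*/\beta_i<1/2$. The depth condition was later amended in \cite{SHV}. The issue does not arise below. We only use that $L\geq L_0$ for large $n$, so we obtain the theorem as first stated, and equally with any other positive constant in front of $\log_2n$ in (ii).

\medskip
\noindent\textbf{Later constructions:} It is known that bounded depth suffices to approximate H\"older functions. Petersen and Voigtlaender \cite{PV} prove this in $L^p$ with polynomially large weights. Nakada and Imaizumi \cite{NI} obtain the uniform norm by cutting off the Taylor polynomials with trapezoids, sorting the cells into separated families, and taking a maximum over the families. These are the results closest to our Lemma~\ref{lem.holder}.

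Retrieving the Taylor coefficients before multiplying is the approach of \cite{KL,LSYZ,NL,N}. There the coefficients are piecewise constant, and cell boundaries are handled by shifted partitions or by medians of shifted networks. Nagler \cite{N} gives a simplified, self-contained account and obtains the exact approximation rate for dense networks with bounded parameters, including fixed depth. These papers solve the harder problem of using dense layers efficiently. For Theorem~\ref{thm.main}, formula \eqref{eq.idea} replaces their localization, coefficient retrieval and boundary correction by a single exact interpolation. This shortcut, and the short complete proof it leads to, are our contribution.

\medskip
\noindent\textbf{Sources of the ingredients:} The function $\Lambda$ in Lemma~\ref{lem.round} is Yarotsky's spike function \cite{Y18}; see also \cite{PHB,HK}. Its description through a common random threshold is familiar from the Lov\'asz extension \cite{Lo}. Lemma~\ref{lem.poly} is the sawtooth construction of \cite{T,Y17} with many teeth per layer, as in \cite{PV,LSYZ}. Global monomials are used in \cite{SH,PV}. The composition rule below is from \cite{PV}, and network sizes are tracked up to constants in a similar way in \cite{NL}. Lemma~\ref{lem.embed} is a sparse form of the tradeoff between depth and weight size in \cite[Proposition~H.4]{OSB}; such a final conversion is also made in \cite{N}.

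The propagation of errors through the composition and the covering bound follow the ideas of \cite{SH}. The proof of Theorem~\ref{thm.oracle} combines exponential bounds over a finite net, as in Barron \cite{B}, with a two-sided comparison of empirical and true excess risk, as in Bartlett and Mendelson \cite{BM}. It takes the place of the four-part argument in \cite{SH}, which uses a second sample, Bernstein's inequality and a Gaussian maximal inequality.

\section{Proofs}\label{sec.proofs}

In Sections~\ref{sec.embed} and \ref{sec.approx}, $N\geq2$ is an integer and $F\geq\max(K,1)$. Constants may depend on $q,\bd,\bt,\bbeta,F$ and on objects declared fixed. They never depend on $N$ or on the choice of a function from a H\"older ball.

\subsection{Embedding properties}\label{sec.embed}

Call a map \emph{lean} if, on its domain, it can be written as
\begin{equation}\label{eq.lean}
A_D\circ\sigma\circ A_{D-1}\circ\cdots\circ\sigma\circ A_1
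\end{equation}
with affine maps $A_k$ such that, for an integer constant $C$,
\begin{itemize}
\item $D\leq C$ and all dimensions are at most $CN$;
\item at most $CN$ coefficients are non-zero, and all lie in $[-N^C,N^C]$.
\end{itemize}
Like the $O$-notation, this refers to a family of maps with a common $C$.

\emph{Leanness is preserved by a bounded number of compositions and pairings $\bx\mapsto(f(\bx),g(\bx))$.} To see this, apply the identity $\by=\sigma(\by)-\sigma(-\by)$ to the output of \eqref{eq.lean}. This adds one layer and $O(N)$ non-zero coefficients, and the last matrix becomes $(I,-I)$. Attaching a second lean map then only changes its first matrix $W$ into $(W,-W)$. For a pairing, use the same identity to equalize the depths and run the two networks side by side.

In particular, linear combinations of boundedly many lean functions with bounded coefficients are lean. So are their maxima and minima, since $u\vee v=u+\sigma(v-u)$.

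\begin{lem}\label{lem.embed}
Let $f:[0,1]^d\to[-F,F]$ be lean with constant $C$, and put $\kappa=6C^2$. Then $f\in\mF(L,\bp,s,F)$ whenever
\begin{equation}\label{eq.room}
L\geq\kappa,\qquad\min_{1\leq i\leq L}p_i\geq\kappa N,\qquad s\geq\kappa N+2L.
\end{equation}
\end{lem}

\begin{proof}
Divide the matrix of $A_k$ by $N^C$ and its offset by $N^{Ck}$. All coefficients are now in $[-1,1]$. Since $\sigma$ is positively homogeneous, the output becomes $N^{-CD}f$. Apply $\sigma$ to this output and to its negative. The result has $D$ hidden layers and at most $2CN$ non-zero parameters, and its last layer holds $N^{-CD}\sigma(f)$ and $N^{-CD}\sigma(-f)$.

Copy each of these two non-negative numbers into $N$ units, and add up the copies in the next layer. This multiplies both by $N$, using two layers and $4N$ weights equal to one. After $CD$ repetitions we have $\sigma(f)$ and $\sigma(-f)$. So far there are at most $3C^2$ layers, each of width at most $2CN$, and at most $6C^2N$ non-zero parameters.

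Pass the two values on unchanged to hidden layer $L$ and output their difference. This takes at most $2L$ further weights and no output offset. Give all unused units zero parameters.
\end{proof}

\subsection{Network approximation of composite functions}\label{sec.approx}

Fix a dimension $t$ and put $M=N^{1/t}$. With a single random variable $U$, uniform on $[0,1)$, define
\[
\bZ(\bx)=\big(\lfloor Mx_1+U\rfloor,\ldots,\lfloor Mx_t+U\rfloor\big)\in\Z^t,
\]
where $\lfloor\cdot\rfloor$ is the usual floor function. Then $|\bZ(\bx)/M-\bx|_\infty\leq1/M$.

\begin{lem}\label{lem.round}
If $c:\Z^t\to\R$ is bounded by a constant, then $\bx\mapsto E[c(\bZ(\bx))]$ is lean on $[-F,F]^t$.
\end{lem}

\begin{proof}
Let $\bz\in\Z^t$ and $\bw=M\bx-\bz$. We have $\bZ(\bx)=\bz$ if and only if $-w_j\leq U<1-w_j$ for all $j$. The probability of this event is
\[
\Lambda(\bw)=\Big(1-\max_j(w_j)_+-\max_j(-w_j)_+\Big)_+.
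\]
Hence $E[c(\bZ(\bx))]=\sum_{\bz}c(\bz)\Lambda(M\bx-\bz)$, and only the $O(N)$ points with $|\bz|_\infty\leq FM+1$ contribute. The function $\Lambda$ is computed by one fixed network. So the summands are computed by networks with a common fixed architecture and coefficients $O(M)$. Run them side by side and add their outputs.
\end{proof}

For $t=1$ and $x=(j+u)/N$ with $j\in\Z$ and $u\in[0,1]$, the expectation is $(1-u)c(j)+uc(j+1)$. The linear interpolant of bounded values at the knots $0,1/N,\ldots,1$ is therefore lean.

\begin{lem}\label{lem.poly}
Fix a polynomial $P$ in any number of variables, a bounded cube $S$ and a positive integer $k$. There is a lean function within $O(N^{-k})$ of $P$, uniformly on $S$.
\end{lem}

\begin{proof}
Let $h(x)=x(1-x)$ on $[0,1]$. Let $J$ and $\rho$ be the linear interpolants, at the knots $j/N$, of $h$ and of the values $0,1,0,1,\ldots$, respectively. Both are lean. At $x=(j+u)/N$ we have $h(x)-J(x)=N^{-2}u(1-u)$ and $\rho(x)\in\{u,1-u\}$. Thus
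\[
h=J+N^{-2}\,h\circ\rho.
\]
Define $h_0=0$ and $h_{i+1}=J+N^{-2}h_i\circ\rho$. Then $h_k$ is lean and $\|h-h_k\|_\infty\leq N^{-2k}$. Since $y^2=B^2-4B^2h\big(\frac{y+B}{2B}\big)$, the square has a lean approximation with error $O(N^{-k})$ on any fixed interval $[-B,B]$.

The polynomials for which the lemma holds form a vector space containing the affine functions. This space is closed under squaring: $P$ and its lean approximation map $S$ into a fixed interval, so we can compose the latter with the approximate square. By $4PQ=(P+Q)^2-(P-Q)^2$ it is closed under products, and so it contains every polynomial.
\end{proof}

\begin{lem}\label{lem.holder}
Fix $\beta>0$. For every $[a,b]\subset[-F,F]$ and $g\in\mC_t^\beta([a,b]^t,K)$ there is a lean function within $O(N^{-\beta/t})$ of $g$, uniformly on $[a,b]^t$.
\end{lem}

\begin{proof}
Expand the Taylor polynomial in \eqref{eq.taylor} as $\sum_{|\alpha|<\beta}c_\alpha(\by)\bx^\alpha$. The $c_\alpha(\by)$ are bounded by a constant, because $|\by|_\infty$ and the $|\partial^\alpha g(\by)|$ are at most $F$. For $\bx\in[a,b]^t$, obtain $\by(\bx)$ from $\bZ(\bx)/M$ by clipping each coordinate to $[a,b]$. Then $|\by(\bx)-\bx|_\infty\leq1/M$. Put $\bar c_\alpha(\bx)=E[c_\alpha(\by(\bx))]$. Taking expectations in \eqref{eq.taylor} gives
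\[
\Big|g(\bx)-\sum_{|\alpha|<\beta}\bar c_\alpha(\bx)\bx^\alpha\Big|\leq KM^{-\beta}=KN^{-\beta/t}.
\]
The map $\bx\mapsto(\bx,(\bar c_\alpha(\bx))_\alpha)$ is lean by Lemma~\ref{lem.round} and takes values in a fixed cube. Compose it with the approximation, given by Lemma~\ref{lem.poly} with $k=\lceil\beta/t\rceil$, of the fixed polynomial $(\bx,(u_\alpha)_\alpha)\mapsto\sum_{|\alpha|<\beta}u_\alpha\bx^\alpha$.
\end{proof}

\begin{thm}\label{thm.approx}
There is a constant $\kappa$ such that, for all $f_0\in\mG(q,\bd,\bt,\bbeta,K)$, all $N\geq2$ and all $L,\bp,s$ satisfying \eqref{eq.room},
\[
\inf_{f\in\mF(L,\bp,s,F)}\|f-f_0\|_\infty\lesssim\max_{0\leq i\leq q}N^{-\beta_i^*/t_i}.
\]
\end{thm}

\begin{proof}
Approximate each $g_{ij}$, as a function of its $t_i$ variables, by Lemma~\ref{lem.holder}. Clip the result to $[a_{i+1},b_{i+1}]$, which keeps it lean and does not increase the error. We obtain lean maps $\widetilde g_i:[a_i,b_i]^{d_i}\to[a_{i+1},b_{i+1}]^{d_{i+1}}$. Their composition $f=\widetilde g_q\circ\cdots\circ\widetilde g_0$ is lean and bounded by $K\leq F$. By Lemma~\ref{lem.embed}, it belongs to $\mF(L,\bp,s,F)$.

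Let $e_i$ be the uniform distance, in the maximum norm, between $g_i\circ\cdots\circ g_0$ and $\widetilde g_i\circ\cdots\circ\widetilde g_0$, and let $e_{-1}=0$. The triangle inequality and \eqref{eq.modulus} give
\[
e_i\leq Ke_{i-1}^{\beta_i\wedge1}+O(N^{-\beta_i/t_i}).
\]
Iterating, with $(u+v)^\gamma\leq u^\gamma+v^\gamma$ for $0<\gamma\leq1$, yields $\|f-f_0\|_\infty=e_q\lesssim\sum_{i=0}^qN^{-\beta_i^*/t_i}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main} and Corollary \ref{cor.fixed}}

Let $L_0=\kappa$ be the constant of Theorem~\ref{thm.approx}. Note that
\[
n\phi_n=\max_i n^{t_i/(2\beta_i^*+t_i)}\to\infty.
\]
By (iii), there is a constant $c>0$ such that $N=\lfloor cn\phi_n\rfloor$ satisfies $\kappa N\leq\min_{1\leq i\leq L}p_i$. By (ii) and (iv), $\kappa N+2L\lesssim n\phi_n\lesssim s/\log n$. Either form of the lower bound on $L$ gives $L\geq\kappa$ for large $n$. Hence $N\geq2$ and \eqref{eq.room} hold for all $n$ beyond some constant $n_0$, and then
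\[
\inf_{f\in\mF}\|f-f_0\|_\infty^2\lesssim\max_i\,(n\phi_n)^{-2\beta_i^*/t_i}\leq\phi_n.
\]
For $n\leq n_0$, the zero network shows that the infimum is at most $F^2\lesssim\phi_n$.

By (iv), $\log(ns)\lesssim\log n$ and so $\tau_n\lesssim\phi_nL\log^2n$. Theorem~\ref{thm.oracle} now gives, for a constant $C_1$,
\[
\tfrac12\Delta_n-C_1\phi_nL\log^2n\leq R(\widehat f_n,f_0)\leq2\Delta_n+C_1\phi_nL\log^2n.
\]
This implies \eqref{eq.main1} and \eqref{eq.main2} with $C=4C_1$ and $C'=\max(4,9C_1)$.

For the corollary, take $c$ so small that also $\kappa N\leq s/2$. Since $L$ is fixed, \eqref{eq.room} again holds for large $n$. The approximation bound is unchanged, and now $\tau_n\lesssim\phi_n\log n$. \qed

\subsection{Proof of Theorem \ref{thm.oracle}}

\begin{lem}\label{lem.net}
There are $f_1,\ldots,f_{\mN}\in\mF$ such that every $f\in\mF$ is within $1/n$ of one of them in supremum norm, and $\log(2\mN)\lesssim sL\log(ns)$ with a constant depending only on $d$.
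\end{lem}

\begin{proof}
A hidden unit whose incoming weights and shift all vanish outputs zero, and each layer has at most $s$ other units. After deleting or adding such idle units, every $f\in\mF$ is represented with all hidden widths equal to $s$. This architecture has $T\leq(L+1)s(s+d)$ parameters.

Round every parameter towards zero to a multiple of $1/m$, where $m=2n(L+1)s^{L+1}$. The input to a unit is a sum of at most $s$ terms, each a parameter times either $-1$ or a value from the previous layer. The values in layer $k$ are therefore bounded by $s^k$. The largest change $\delta_k$ that rounding causes in layer $k$ satisfies
\[
\delta_0=0,\qquad\delta_k\leq s\delta_{k-1}+s^k/m.
\]
Hence $\delta_k\leq ks^k/m$, and the output changes by at most $\delta_{L+1}\leq1/(2n)$.

For each rounded parameter vector that occurs, select one member of $\mF$ that produces it. These functions form the required net. A rounded vector is specified by $s$ pairs of a position and a value, so $\mN\leq(T(2m+1))^s$. Taking logarithms gives the bound.
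\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.oracle}]
For $f\in\mF$ write $u=f-f_0$, so that $|u|\leq2F$, and put
\[
Q(f)=E[u(\bX)^2],\qquad Q_n(f)=\frac1n\sum_{i=1}^n\big(u(\bX_i)^2-2\eps_iu(\bX_i)\big).
\]
Thus $Q_n(f)$ is the empirical risk of $f$ minus that of $f_0$, and
\[
E[Q_n(f)]=Q(f),\qquad R:=R(\widehat f_n,f_0)=E[Q(\widehat f_n)],\qquad\Delta_n=E[Q_n(\widehat f_n)]-E\big[\inf_{\mF}Q_n\big].
\]
Both risk bounds will follow from a uniform bound on
\[
\xi(f)=\max\big\{Q_n(f)-2Q(f),\ \tfrac12Q(f)-Q_n(f)\big\}.
\]

Let $\lambda=1/(8F^2)\leq1/8$ and $w=\lambda u(\bX_i)^2\in[0,1/2]$. Since $\eps_i$ is standard normal,
\[
E\big[e^{\pm\lambda(u(\bX_i)^2-2\eps_iu(\bX_i))}\,\big|\,\bX_i\big]=e^{(\pm1+2\lambda)w}\leq e^{(\pm1+1/4)w}.
\]
On $[0,1/2]$ we have $e^{5w/4}\leq1+2w$ and $e^{-3w/4}\leq1-w/2$; by convexity it suffices to check the endpoints. Taking expectations, and using $1+x\leq e^x$ and independence, we get
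\[
E[e^{\lambda nQ_n(f)}]\leq e^{2\lambda nQ(f)},\qquad E[e^{-\lambda nQ_n(f)}]\leq e^{-\lambda nQ(f)/2}.
\]
So $E[e^{\lambda n\xi(f)}]\leq2$ for each $f$. For the net of Lemma~\ref{lem.net}, Jensen's inequality gives
\[
E\big[\max_j\xi(f_j)\big]\leq\frac1{\lambda n}\log\sum_jE[e^{\lambda n\xi(f_j)}]\leq\frac{8F^2\log(2\mN)}n.
\]
Replacing $f$ by a nearest $f_j$ changes $Q$ by at most $4F/n$ and $Q_n$ by at most $(4F+\frac2n\sum_i|\eps_i|)/n$. Therefore, for a suitable $C_d$,
\[
E\big[\sup_{\mF}\xi\big]\leq\frac{8F^2\log(2\mN)+14F}{n}\leq\tau_n.
\]

By definition, $\frac12Q-\sup_{\mF}\xi\leq Q_n\leq2Q+\sup_{\mF}\xi$ on all of $\mF$. Consequently,
\[
\tfrac12R-\tau_n\leq E[Q_n(\widehat f_n)]\leq2R+\tau_n,\qquad
-\tau_n\leq E\big[\inf_{\mF}Q_n\big]\leq\inf_{\mF}Q,
\]
where the last inequality uses $E[Q_n(f)]=Q(f)$. Subtracting gives
\[
\tfrac12R-\tau_n-\inf_{\mF}Q\leq\Delta_n\leq2R+2\tau_n.
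\]
Since $Q(f)\leq\|f-f_0\|_\infty^2$, the theorem follows.
\end{proof}

\end{document}
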